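# Efficient Confidence Intervals for Projections in High-Dimensional Moment (In)equality Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a confidence interval for a linear function of a $d$-dimensional parameter restricted by $J$ convex moment (in)equalities, all of whose coefficients may be estimated. The interval is computed from $O(\log^2 n)$ convex programs and uses the one-sided normal critical value. Under a fourth moment condition, its coverage error vanishes uniformly at a rate that depends on neither $d$ nor $J$. Coverage requires no constraint qualification, rank condition or restriction on correlations.

We also determine how large a model can be before such validity must cost precision. Take any convex model with sub-Gaussian errors, and perturb the direction of projection and the intercepts at scale $\tau$ per coordinate. If $(d+J)\log^4n=o(n\tau^2)$, then for all but a vanishing fraction of perturbations our confidence bound matches that of an oracle who knows the extreme point and its Lagrange multiplier. This bound is efficient when the multiplier is bounded and the oracle's variance is nondegenerate. With known slopes, $J=o(n\tau^2)$ suffices for every $d$. Once $J$ is of order $n\tau^2$, there are linear models in which no uniformly valid procedure matches the oracle.

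## 1 Introduction

This paper determines, up to logarithmic factors, the dimension up to which inference on a projection of a convex identified set can be both uniformly valid and typically efficient. It also gives a tractable procedure that reaches this limit.

Let $\theta\in\Theta\subset\mathbb R^d$ satisfy $J$ moment (in)equalities with sample analog $\bar m_n(\theta)$, and let $p'\theta$ be the object of interest. Projecting a confidence region for $\theta$ is conservative, and increasingly so as $d$ grows. Kaido, Molinari, and Stoye (2019, KMS henceforth) remove much of this conservatism by calibrating the critical level to $p'\theta$. Their theory holds $d$ and $J$ fixed, and their end points solve nonconvex programs. It leaves open how much of the conservatism can be removed in the large models where it matters most.

There is a natural benchmark. Suppose $\theta^*$ maximizes $p'\theta$ over the identified set, with value $V$ and Lagrange multiplier $\lambda^*$. A researcher who knew $(\theta^*,\lambda^*)$ would face a one-dimensional problem and would report the upper bound

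$$U_n^*=V-\lambda^{*\prime}\{\bar m_n(\theta^*)-E_P\bar m_n(\theta^*)\}+z_{1-\alpha}\,\sigma_*/\sqrt n,\qquad \sigma_*^2=\mathrm{Var}_P(\lambda^{*\prime}m(X,\theta^*)).\tag{1.1}$$

Two things make this hard to match. First, when $J\gg\sqrt n$, many slack inequalities are typically within sampling error of binding, so the active constraints cannot be learned. Second, when slopes are estimated, an estimated multiplier violates dual feasibility by about $\sqrt{d/n}$. Guarding against that error brings back the penalty for projection.

Our first contribution is an estimator of $V$ whose bias is nonnegative at every distribution. It evaluates a Lagrangian on blocks of geometrically decreasing size, and each block's multiplier offsets the feasibility errors of its predecessors. A $t$-statistic across replications then gives a bound $U_n$ with dimension-free coverage.

Our second contribution is the analysis of its length. We bound $E|U_n-U_n^*|$ at every distribution by the Gaussian width of a randomly perturbed saddle point. We then show that this width is small on average in *every* convex model, however ill conditioned. With sub-Gaussian errors and perturbations of constant size per coordinate, $d$ and $J$ may be as large as $n/\mathrm{polylog}(n)$. A linear model can then have nearly $n^2$ estimated coefficients. A lower bound shows that this range is optimal up to logarithms, and exactly optimal when slopes are known.

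Efficiency is not claimed at every distribution. Exact ties among constraints can be exceptional, as can flat faces when slopes are estimated. The averaging result is uninformative about overidentified equalities, because perturbing their intercepts empties the identified set. Coverage holds in all these cases. For smooth nonconvex models we obtain efficiency in a smaller range of dimensions.

**Relation to existing literature.** Bugni, Canay, and Shi (2017) profile a test statistic, and Belloni, Bugni, and Chernozhukov (2018) extend profiling to many inequalities. Andrews, Roth, and Pakes (2023), Cox and Shi (2023), and Fang, Santos, Shaikh, and Torgovitsky (2023) treat known slopes. Kaido and Santos (2014) derive the efficiency bound for convex models of fixed dimension.

Linear programs with a fixed number of estimated coefficients are studied by Cho and Russell (2024), Gafarov (2025), Voronin (2025), Cox, Shi, and Shimizu (2025), and Budanova and Mbakop (2026). The last of these obtain uniform validity without constraint qualifications by solving a nonconvex program for each bootstrap draw. They ask for a tractable and less conservative alternative, and we supply one for i.i.d. data. The closest high-dimensional result is the split-sample test of Bai et al. (2026), whose validity allows the number of estimated coefficients to grow. We know of no earlier efficiency result, or matching impossibility result, for this problem in growing dimension.

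Several ingredients are borrowed.

- Batched bounds on optimal values are due to Mak, Morton, and Wood (1999), and Wang and Ahmed (2008) combine them with an independently estimated multiplier. Related devices appear in Luedtke and van der Laan (2016) and Ji, Lei, and Spector (2023).
- Our update resembles re-solving in revenue management (Jasin and Kumar, 2012) and online debiasing (Deshpande et al., 2018).
- Averaging over perturbations follows Spielman and Teng (2004). Cho and Russell perturb the program that is solved, whereas our perturbation enters only the analysis.
- The width is a variant of a functional of Fernique, and we use its comparison theorem (Liu, 2025; van Handel, 2025).
- The lower bound uses soft covering (Wyner, 1975; Hayashi, 2006).

**Structure of the paper.** Section 2 describes the method, Section 3 states the results, Section 4 works through an example, and Section 5 concludes. Appendix A proves the theorems using the lemmas of Appendix B.

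## 2 Description of the Method

### 2.1 Setup and Definition of $CI_n$

The data $X_1,\dots,X_n$ are i.i.d. with law $P$. The set $\Theta\subset\mathbb R^d$ is convex, compact, and scaled to lie in the Euclidean unit ball. The moment function $m(X,\theta)\in\mathbb R^J$ is continuously differentiable in $\theta$, with Jacobian $\nabla m$. Write

$$m_P(\theta)=E_Pm(X,\theta),\qquad e(X,\theta)=m(X,\theta)-m_P(\theta),\qquad D=d+J.$$

The identified set $\Theta_I(P)$ consists of the $\theta\in\Theta$ at which the first $J_1$ entries of $m_P$ are nonpositive and the rest are zero. The model may change with $n$. We say that *slopes are known* if $e(X,\theta)$ does not depend on $\theta$.

Let $\Lambda=\{\lambda\in\mathbb R_+^{J_1}\times\mathbb R^{J-J_1}:\|\lambda\|\le1\}$, and define

$$L(\theta,\lambda)=p'\theta-\lambda'm_P(\theta),\qquad V=\max_{\theta\in\Theta}\min_{\lambda\in\Lambda}L(\theta,\lambda).$$

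Thus $V$ maximizes $p'\theta$ minus the norm of the constraint violations, and $V\ge p'\theta$ on $\Theta_I(P)$. In a convex model, $L$ has a saddle point $x^*=(\theta^*,\lambda^*)$. If $\|\lambda^*\|<1$, then $\theta^*$ violates no constraint and $V$ is the sharp bound on $p'\theta$. From now on, (1.1) refers to these $V$ and $x^*$. All saddle points are selected by fixed measurable rules.

Choose $N=2^{K-1}\ge2$ such that $G=\lfloor n/N\rfloor-1\ge2$. Form a pilot sample and $G$ batches, all disjoint and of size $N$. Split each batch into blocks of sizes $N_k=N/2^k$ for $k<K$ and $N_K=1$. The weights $w_k=N_k/N$ satisfy

$$w_k=\textstyle\sum_{j>k}w_j\qquad\text{for }k<K.\tag{2.1}$$

Let $\tilde m$ and $\hat m_k$ be the averages of $m(X_i,\cdot)$ over the pilot and over block $k$ of a given batch. With the multipliers $\lambda_k$ of Section 2.2, the batch produces

$$T=\max_{\theta\in\Theta}\Big\{p'\theta-\sum_{k=1}^Kw_k\lambda_k'\hat m_k(\theta)\Big\}.\tag{2.2}$$

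Let $\bar T$ and $\hat s^2=G^{-1}\sum_g(T_g-\bar T)^2$ be the mean and variance across batches. Our upper confidence bound is

$$U_n=U_n(p)=\bar T+\frac{z_{1-\alpha}}{\sqrt G}\Big(\hat s+\frac{G^{-1/8}}{\sqrt N}\Big).$$

Finally, let $t_0$ be any pilot estimate of the center of the identified interval, and set

$$CI_n=\big[\min\{-U_n(-p),t_0\},\ \max\{U_n(p),t_0\}\big].$$

Including $t_0$ permits the one-sided critical value at both ends, as in Imbens and Manski (2004). It has no effect when the identified interval is long relative to the estimation errors.

### 2.2 Calibration of the Multipliers

Within each batch, set $p_1=p$ and repeat two steps for $k=1,\dots,K$.

**Solve.** Find a saddle point $x_k=(\theta_k,\lambda_k)$ of $p_k'\theta-\lambda'\tilde m(\theta)$ on $\Theta\times\Lambda$.

**Update.** Set $p_{k+1}=p_k+\xi_k$, where $\xi_k=\{\nabla\tilde m(\theta_k)-\nabla\hat m_k(\theta_k)\}'\lambda_k$.

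The vector $\xi_k$ is the error in the first order condition when $\lambda_k$ is applied to block $k$. Left alone, it would be exploited by the maximization in (2.2). The update makes all later blocks offset it, and by (2.1) they carry exactly the required weight. Only the last error survives, with weight $1/N$.

### 2.3 Computation and Choice of Tuning Parameters

Each end point requires $G(K+1)$ convex programs, which is $O(\log^2n)$ if $G\asymp\log n$. All but $G$ of them are the same pilot program with different objective vectors. There is no resampling, moment selection or test inversion.

The user chooses $G$ and the length of $p$. Any $G\to\infty$ gives validity. Rescaling $p$ rescales the multipliers without changing the inference problem, so $p$ should be short enough that $\|\lambda^*\|<1$. If it is too long, coverage is unaffected, but $V$ may exceed the sharp bound.

## 3 Theoretical Results

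### 3.1 Validity of Inference

Fix $0<\alpha<1/2$. Let $\mathcal P(B)$ be the set of laws with $E_P|u'e(X,\theta)|^4\le B$ for all unit vectors $u$ and all $\theta\in\Theta$.

**Theorem 3.1.** *There is a constant $C$, depending only on $(\alpha,B)$, such that for all $d$, $J$, $p$, $P\in\mathcal P(B)$ and $\theta\in\Theta_I(P)$,*

$$\min\{P(p'\theta\le U_n),\ P(p'\theta\in CI_n)\}\ge1-\alpha-CG^{-1/8}.$$

*Convexity is not needed. The bound holds for any rule, common to all batches, that computes $\lambda_k\in\Lambda$ from the pilot and the first $k-1$ blocks. The rule may depend on the argument $\theta$ in (2.2).*

### 3.2 An Oracle Inequality

**Assumption 3.1.** *The function $\lambda'm(X,\cdot)$ is convex on $\Theta$ for all $X$ and all $\lambda\in\Lambda$.*

For $\nu\ge0$, let $\mathcal S_\nu$ be the set of random variables $Y$ with $Ee^{tY}\le e^{t^2/2}$ whenever $\nu|t|\le1$. Its members have mean zero and variance at most one.

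**Assumption 3.2.** *The function $m_P$ is continuously differentiable. For all unit vectors $u,v$ and all $\theta\ne\vartheta$ in $\Theta$, the following belong to $\mathcal S_\nu$:*

$$u'e(X,\theta),\qquad u'\nabla e(X,\theta)v,\qquad u'\{\nabla e(X,\theta)-\nabla e(X,\vartheta)\}v/\|\theta-\vartheta\|.$$

No bound is placed on the population slopes or curvature. Up to scale, $\nu=0$ covers linear models whose coefficient errors are independent and sub-Gaussian. Products of sub-Gaussian vectors, as in instrumental variable moments, have $\nu\asymp1$.

For a bounded random vector $\zeta$, define its *width* by

$$\omega(\zeta)=\sup E(h'\zeta)_+,$$

where the supremum is over all couplings of $\zeta$ with a standard normal vector $h$.

For $y=(a,b)\in\mathbb R^d\times\mathbb R^J$, let $S(y)=(S_\theta(y),S_\lambda(y))$ be a saddle point of $L(\theta,\lambda)+a'\theta-b'\lambda$, with $S(0)=x^*$. For standard normal $g$, put $\omega_P(s)=\omega(S(sg)-x^*)$. With a universal constant $c_0$ fixed in the proof, define

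$$\Delta=\sum_{k=1}^K\sqrt{w_k}\;\omega_P\Big(\frac{c_0}{\sqrt{N_k}}\Big)+\frac{\sqrt d+\nu DK}{\sqrt N},\qquad \Delta^\circ=E\Big[h'S_\lambda\Big(0,\frac{c_0h}{\sqrt N}\Big)\Big].$$

**Theorem 3.2.** *Let Assumptions 3.1 and 3.2 hold, with $P\in\mathcal P(B)$.*

*(I) For a constant $C$ depending only on $(\alpha,B)$,*

$$\sqrt n\,E|U_n-U_n^*|\le C\big(\sqrt G\,\Delta+G^{-1/8}\big).$$

*(II) If slopes are known and $\nu=0$, the same holds with $\Delta^\circ$ in place of $\Delta$.*

One always has $\omega_P\le\sqrt{8D}$. Hence, if $\nu=0$, then $E|U_n-V|\le C\sqrt{GD/n}$ at every distribution. The next result shows that $\Delta$ is usually far smaller than this worst case.

### 3.3 Length at Most Distributions

Let $P_b$ be a law under which the random function $m(X,\cdot)$ is distributed as $m(X,\cdot)+b$ is under $P$. Each $y=(a,b)$ defines an inference problem with direction $p+a$ and law $P_b$. Its errors have the same law as the original ones, and its saddle point is $S(y)$.

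We average over these problems using a weakly differentiable density $\pi$, whose roughness is $\kappa=\int\|\nabla\pi\|$. For $\pi=N(0,\tau^2I_D)$, one has $\kappa\le\sqrt D/\tau$.

**Theorem 3.3.** *Let Assumptions 3.1 and 3.2 hold. There is a universal constant $C$ such that:*

*(I) For every such density on $\mathbb R^D$,*

$$\int\Delta\,\pi(y)\,dy\le C\,\frac{\kappa\log^2n+\sqrt D+\nu D\log n}{\sqrt N}.$$

*(II) For $a=0$ and every such density on $\mathbb R^J$, $\ \int\Delta^\circ\,\pi(b)\,db\le C\kappa/\sqrt N$.*

Since $N\asymp n/G$, the two theorems combine to give our main result.

**Corollary 3.1.** *Take any sequence of models, directions and laws in $\mathcal P(B)$ satisfying Assumptions 3.1 and 3.2 with $\nu=0$. Let $\pi=N(0,\tau^2I)$ with $\tau\le1$. If*

$$(d+J)\log^4n=o(n\tau^2)$$

*and $G\to\infty$ slowly enough, then $\int\sqrt n\,E|U_n-U_n^*|\,d\pi\to0$.*

*If slopes are known, the conclusion holds whenever $J=o(n\tau^2)$, for any $d$ and without perturbing $p$.*

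The choice $G\asymp\log n$ uses no knowledge of $\tau$ and works if $(d+J)\log^6n=o(n\tau^2)$. For $\nu>0$, the first part of the corollary holds under the further condition $\nu D\log n=o(\sqrt n)$.

### 3.4 Optimality

Call a sequence of upper bounds *honest* if, for every $B$, its asymptotic coverage is at least $1-\alpha$ uniformly over $P\in\mathcal P(B)$, $\theta\in\Theta_I(P)$ and the directions considered. By Theorem 3.1, $U_n$ is honest when $G\to\infty$.

**Theorem 3.4.** *(I) Take a sequence of problems as in Theorem 3.2, with $G\to\infty$ and $\sqrt G\Delta\to0$ (or $\sqrt G\Delta^\circ\to0$ in case (II) of that theorem). Suppose $\|\lambda^*\|\le1-\eta$ and $\sigma_*\ge\eta$ for some $\eta>0$. Then, for every $t>0$ and every honest $U_n'$,*

$$\limsup_nP\Big(U_n'\le V+\frac{t\sigma_*}{\sqrt n}\Big)\le\Phi(t-z_{1-\alpha})=\lim_nP\Big(U_n\le V+\frac{t\sigma_*}{\sqrt n}\Big).$$

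*(II) Let $n^{-1/2}\le\tau\le1$, $J\to\infty$ and $\liminf J/(n\tau^2)>0$. There are linear models with known slopes, standard normal errors and $d=J+1$ that have the following property. Draw $b\sim N(0,\tau^2I)$, and either set $a=0$ or draw it independently from $N(0,\tau^2I)$. With probability tending to one, $V$ is the sharp bound and $\|\lambda^*\|=\sigma_*=1/2+o(1)$. Yet every honest $U_n'$ satisfies*

$$\liminf_n\Pr\Big(U_n'\ge V+\frac15\sqrt{\frac J{n\tau^2}}\;\frac{\sigma_*}{\sqrt n}\Big)\ge1-\alpha,$$

*where $\Pr$ is over the perturbation and the data.*

Part (I) says that $U_n$ attains the entire power envelope. In the setting of Corollary 3.1, Markov's inequality gives its condition on $\Delta$ or $\Delta^\circ$ outside a set of vanishing $\pi$-measure.

The oracle exceeds the level in part (II) with probability bounded below $1-\alpha$. The dimension restriction in Corollary 3.1 is therefore necessary, apart from its logarithm. When $\tau\asymp n^{-1/2}$, the unavoidable excess is of order $\sqrt J$ standard errors, the same order as for a projected confidence ellipsoid.

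### 3.5 Nonconvex Models

Replace Assumption 3.1 by the requirement that $\lambda'm(X,\theta)+\rho\|\theta\|^2/2$ be convex on $\Theta$ for all $X$ and $\lambda\in\Lambda$, with $\rho>0$ known. This holds if $\nabla m(X,\cdot)$ is $\rho$-Lipschitz.

For each $c\in\Theta$, run Section 2.2 with $\rho\|\theta-c\|^2$ subtracted from the objective. Call the resulting multipliers $\lambda_k(c)$, and replace (2.2) by

$$T=\sup_{c\in\Theta}\Big\{p'c-\sum_kw_k\lambda_k(c)'\hat m_k(c)\Big\}.$$

This requires a global search, as in KMS. Theorem 3.1 applies unchanged.

**Theorem 3.5.** *Suppose that, for some $\chi<\infty$, the maximizer $\theta^*$ satisfies $\min_{\lambda\in\Lambda} L(\theta,\lambda)\le V-\|\theta-\theta^*\|^2/\chi$ on $\Theta$. Compute $x^*$ and $S$ from $L-\rho\|\theta-\theta^*\|^2$, and replace $c_0$ by $c_1(1+\rho\chi)$ for a universal $c_1$. Then Theorems 3.2(I) and 3.4(I) continue to hold.*

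For example, if $\|S(y)-x^*\|\le\ell\|y\|$, then $\omega_P(s)\le\ell sD$. When $\ell$, $\rho\chi$ and $\nu$ are bounded and $G$ diverges slowly, the oracle is therefore matched as long as $(d+J)\log n=o(\sqrt n)$.

## 4 Illustration: Many Markets with Competing Bounds

Let $\Theta=d^{-1/2}[-1,1]^d$. Market $j$ contributes two inequalities,

$$m_{ji}(X,\theta)=\sqrt d\,\theta_j+b_{ji}+W_{ji}'\theta+\varepsilon_{ji},\qquad i=1,2,$$

where all entries of $W_{ji}$ and $\varepsilon_{ji}$ are independent $N(0,1/2)$. The researcher estimates all $2d(d+1)$ coefficients. Let $p_j=1/2+a_j$. Draw the entries of $(a,b)$ independently from a fixed density supported on $[-1/8,1/8]$ with finite Fisher information, so that $\kappa=O(\sqrt d)$.

The binding constraint in market $j$ has multiplier $p_j/\sqrt d$. Hence $\|\lambda^*\|\le5/8$ and $\sigma_*\ge1/4$.

Simple approaches fail here. Relaxing every constraint by one standard error moves the bound by order $\sqrt d$ standard errors. Using a single multiplier $\lambda$ throughout a batch gives bias of order at least $\|\lambda\|\sqrt{d/N}$, because each coordinate of $p-\nabla\hat m'\lambda$ has variance $\|\lambda\|^2/(2N)$. Moreover, the number of markets whose two inequalities are statistically indistinguishable is of order $d/\sqrt n$.

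Nevertheless, Theorems 3.3 and 3.4 show that $U_n$, with $G\asymp\log n$, attains the power envelope for all but a vanishing fraction of $(a,b)$ whenever $d=o(n/\log^6n)$.

## 5 Conclusion

In convex models with sub-Gaussian errors, uniform validity typically costs nothing to first order until the dimension approaches $n\tau^2$. Beyond that point, there are models in which no calibration removes the penalty for projection. We do not know whether the logarithms, or the extra restriction when $\nu>0$, are necessary. Our constants are not optimized, and we have not studied small sample performance.

## Appendix A: Proofs of the Theorems

Write $z=z_{1-\alpha}$, $\tilde e=\tilde m-m_P$, $\hat e_k=\hat m_k-m_P$ and $\epsilon_k=N_k^{-1/2}$. Constants $C$ depend at most on $(\alpha,B)$. They are universal in Steps 2 and 3 of A.2, in A.3 and A.5, and in Appendix B.

### A.1 Proof of Theorem 3.1

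Condition on the pilot, so that the batches are i.i.d. Since $\lambda_k'm_P(\theta)\le0$,

$$Y_g:=\sqrt N(T_g-p'\theta)\ge M_g:=-\sqrt N\textstyle\sum_kw_k\lambda_k'\hat e_k(\theta).$$

The variable $M_g$ is a normalized sum of $N$ martingale differences with fourth moments at most $B$. Thus $EM_g=0$, and $EM_g^4\le C$ by Burkholder's inequality.

We may assume that $G$ is large. Put $q=G^{1/4}$, $\delta=G^{-1/8}$ and $Y_g^\dagger=\min\{Y_g,q\}$. Let $\mu$ and $v^2$ be the mean and variance of $Y_g^\dagger$. Then $-Cq^{-3}\le\mu\le q$ and $|Y_g^\dagger-\mu|\le2\max\{q,|M_g|\}$. It follows that

$$v\le Cq,\qquad E|Y_g^\dagger-\mu|^3\le2qv^2+C/q,\qquad E|Y_g^\dagger-\mu|^4\le4q^2v^2+C.$$

Truncation raises neither the sample mean nor the sample standard deviation. Denote their truncated versions by $\bar Y^\dagger$ and $s^\dagger$. Because $\sqrt G\mu\ge-CG^{-1/4}\ge-z\delta/2$, the event $U_n<p'\theta$ implies

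$$\sqrt G(\bar Y^\dagger-\mu)<-z(s^\dagger+\delta/2).\tag{A.1}$$

If $v\le\sqrt\alpha\,z\delta/2$, Chebyshev's inequality bounds the probability of (A.1) by $\alpha$.

Otherwise, $E|(s^\dagger)^2-v^2|\le C(qv+1)/\sqrt G$ gives

$$P(s^\dagger<v-\delta/2)\le\frac{C(qv+1)}{\sqrt G\,v\delta}\le CG^{-1/8}.$$

Outside this event, (A.1) implies $\sqrt G(\bar Y^\dagger-\mu)<-zv$. By the Berry–Esseen theorem, the latter has probability at most

$$\alpha+CG^{-1/2}\{q/v+1/(qv^3)\}\le\alpha+CG^{-1/8}.$$

For $CI_n$, note that $t_0$ is fixed given the pilot. If $p'\theta\ge t_0$, noncoverage requires $U_n(p)<p'\theta$. Otherwise it requires $U_n(-p)<-p'\theta$. The preceding bound applies in either case. ∎

### A.2 Proof of Theorem 3.2

**Step 1: Decomposition.** Evaluate (2.2) at $\theta^*$ and use $L(\theta^*,\lambda_k)\ge V$. This gives

$$\sqrt N(T-V)=M^*+R+R^+,\qquad R^+\ge0,$$

where

$$M^*=-\sqrt N\textstyle\sum_kw_k\lambda^{*\prime}\hat e_k(\theta^*),\qquad R=-\sqrt N\sum_kw_k(\lambda_k-\lambda^*)'\hat e_k(\theta^*).$$

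Both $M^*$ and $R$ have mean zero given the pilot. Steps 2 and 3 show that

$$ER^2\le C\Delta,\qquad ER^+=\sqrt N(ET-V)\le C\Delta.\tag{A.2}$$

**Step 2: Widths of the iterates.** Let $\omega_k=\omega(x_k-x^*)$ and $\Omega_k=\max_{j\le k}\omega_j$. Fix any coupling of $x_k$ with a standard normal $h$, and realize it jointly with the data. Let $x_h=(\theta_h,\lambda_h)=S(sh)$.

The point $x_k$ is a saddle point of $L+(p_k-p)'\theta-\lambda'\tilde e(\theta)$. Lemma B.2 therefore gives

$$s\,h'(x_k-x_h)\le\lambda_k'\tilde e(\theta_h)-\lambda_h'\tilde e(\theta_k)+\sum_{j<k}\lambda_j'(\nabla\tilde e-\nabla\hat e_j)(\theta_j)(\theta_k-\theta_h).\tag{A.3}$$

Center the first two terms at $\lambda^{*\prime}\tilde e(\theta^*)$, and apply Lemmas B.1 and B.4 to each term. We have $N^{-1/2}\le\epsilon_j$, $\sum_{j\le k}\epsilon_j\le C\epsilon_k$ and $\sum_{j\le k}\epsilon_j^2\le C\epsilon_k^2$. So the right side of (A.3) has expected absolute value at most

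$$C_1\big[\epsilon_k\{\Omega_k+\omega_P(s)\}+\nu D\epsilon_k^2\big].$$

Take $s=c_0\epsilon_k$ with $c_0\ge2C_1$. Add $s\,h'(x_h-x^*)$ to both sides of (A.3), take positive parts and expectations, and then take the supremum over couplings. The result is

$$\omega_k\le\tfrac12(A_k+\Omega_k),\qquad A_k:=3\omega_P(c_0\epsilon_k)+\nu D\epsilon_k.$$

At an index $j\le k$ attaining $\Omega_k$, we have $\Omega_j=\omega_j$, and hence $\omega_j\le A_j$. Thus $\Omega_k\le\max_{j\le k}A_j$. Since $\sum_{k\ge j}\sqrt{w_k}\le C\sqrt{w_j}$,

$$\textstyle\sum_k\sqrt{w_k}\,\Omega_k\le C\sum_j\sqrt{w_j}A_j\le C\Delta.\tag{A.4}$$

Orthogonality of martingale differences and Lemma B.1 now give

$$ER^2\le\textstyle\sum_kw_kE\|\lambda_k-\lambda^*\|^2\le C\sum_kw_k\Omega_k\le C\Delta.$$

**Step 3: Bias.** Put $r_k=\xi_k-\sum_{j<k}\xi_j$. By (2.1), $\sum_kw_kr_k=\xi_K/N$. Also,

$$p-\nabla\hat m_k(\theta_k)'\lambda_k=\{p_k-\nabla\tilde m(\theta_k)'\lambda_k\}+r_k.$$

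By optimality of $\theta_k$, the term in braces has nonpositive inner product with $\theta-\theta_k$ for all $\theta\in\Theta$. Bounding each concave function $p'\theta-\lambda_k'\hat m_k(\theta)$ by its tangent at $\theta_k$ yields

$$T\le\sum_kw_k\big\{L(x_k)-\lambda_k'\hat e_k(\theta_k)-r_k'(\theta_k-\theta^*)\big\}+\frac1N\max_{\theta\in\Theta}\xi_K'(\theta-\theta^*).\tag{A.5}$$

Since $\lambda_k$ maximizes $\lambda'\tilde m(\theta_k)$ over $\Lambda$,

$$L(x_k)\le L(\theta_k,\lambda^*)+(\lambda_k-\lambda^*)'\tilde e(\theta_k)\le V+(\lambda_k-\lambda^*)'\tilde e(\theta_k).\tag{A.6}$$

The term $\lambda_k'\hat e_k(\theta_k)$ has mean zero, because block $k$ is independent of $x_k$. By Lemma B.4,

$$E|(\lambda_k-\lambda^*)'\tilde e(\theta_k)|+E|r_k'(\theta_k-\theta^*)|\le C(\epsilon_k\Omega_k+\nu D\epsilon_k^2).$$

Any random element of $\Theta-\theta^*$ has width at most $2\sqrt d$. The same lemma therefore bounds the mean of the last term in (A.5) by $C(\Omega_K+\sqrt d+\nu D)/N$.

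Finally, $w_k\epsilon_k=\sqrt{w_k/N}$ and $w_k\epsilon_k^2=1/N$. Summing and using (A.4) gives $ET-V\le C\Delta/\sqrt N$. This proves (A.2).

**Step 4: Combining batches.** The $R_g$ are independent and centered given the pilot. Hence

$$E\big|G^{-1/2}\textstyle\sum_g(R_g+R_g^+)\big|\le C(\sqrt\Delta+\sqrt G\Delta).$$

Let $s^*$ be the sample standard deviation of the $M_g^*$. By the triangle inequality,

$$|\sqrt N\hat s-s^*|\le\big(G^{-1}\textstyle\sum_gR_g^2\big)^{1/2}+G^{-1/2}\sum_gR_g^+,$$

whose mean obeys the same bound. The fourth moment condition gives

$$E|s^*-\sigma_*|\le(E|s^{*2}-\sigma_*^2|)^{1/2}\le CG^{-1/4}.$$

At most $2N$ observations lie outside the batches. Replacing the average over $GN$ observations by the full sample average, and $GN$ by $n$, therefore costs $O(G^{-1/2})$ on the $\sqrt n$ scale. Part (I) follows because $\sqrt\Delta\le\sqrt G\Delta+G^{-1/2}$.

**Part (II).** With known slopes, $p_k=p$. Let $F(\lambda)=\max_\theta L(\theta,\lambda)$, whose minimum over $\Lambda$ is $F(\lambda^*)=V$. The multiplier $\lambda_k$ minimizes $F(\lambda)-\lambda'\tilde e$, while $\lambda_h=S_\lambda(0,sh)$ minimizes $F(\lambda)-s\,h'\lambda$. Hence

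$$s\,h'(\lambda_k-\lambda_h)\le F(\lambda_k)-F(\lambda_h)\le F(\lambda_k)-V\le(\lambda_k-\lambda^*)'\tilde e.\tag{A.7}$$

Also $h'(\lambda_h-\lambda^*)\ge0$. With $s=c_0/\sqrt N$, Lemma B.4 gives

$$\omega(\lambda_k-\lambda^*)\le\Delta^\circ+(C/c_0)\,\omega(\lambda_k-\lambda^*).$$

For $c_0$ large, it follows that $\omega(\lambda_k-\lambda^*)\le2\Delta^\circ$.

Finally, $T\le\sum_kw_k\{F(\lambda_k)-\lambda_k'\hat e_k\}$. By (A.7) and Lemmas B.1 and B.4, (A.2) holds with $\Delta^\circ$ in place of $\Delta$. Step 4 completes the proof. ∎

### A.3 Proof of Theorem 3.3

Let $\omega_y(r)=\omega(S(y+rg)-S(y))$ and $\psi_y(r)=E[g'S(y+rg)]$. A change of variables and Gaussian integration by parts give

$$\int\psi_y(r)\pi(y)\,dy=\int S(y)'E[g\,\pi(y-rg)]\,dy=-r\int S(y)'E[\nabla\pi(y-rg)]\,dy\le\sqrt2\,r\kappa.\tag{A.8}$$

The same calculation in $b$ alone proves part (II).

For part (I), let $g$ and $h$ be arbitrarily coupled standard normal vectors. Put

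$$\delta_g=S(y+rg)-S(y),\qquad\delta_h=S(y+2rh)-S(y).$$

By Lemma B.2, $S$ is monotone. Thus $g'\delta_g\ge0$, $h'\delta_h\ge0$ and $(g-2h)'(\delta_g-\delta_h)\ge0$. Together these imply

$$(h'\delta_g)_+\le h'\delta_h+\tfrac12g'\delta_g+\tfrac12(-g'\delta_h)_+.$$

Every coupling of $h$ with $\delta_g$ extends to a coupling with $g$, and $-g$ is standard normal. Therefore

$$\omega_y(r)\le\psi_y(2r)+\tfrac12\psi_y(r)+\tfrac12\omega_y(2r).$$

Iterate $K$ times and use $\omega_y\le\sqrt{8D}$ to obtain

$$\omega_y(r)\le C\sum_{i=0}^K2^{-i}\psi_y(2^ir)+C\sqrt D/N.$$

By (A.8), $\int\omega_y(r)\pi(y)\,dy\le C(r\kappa K+\sqrt D/N)$. Substitute this in the definition of $\Delta$, using $\sqrt{w_k/N_k}=N^{-1/2}$ and $K\le C\log n$. ∎

### A.4 Proof of Theorem 3.4

**Part (I).** The equality follows from Theorem 3.2 and Lyapunov's central limit theorem.

For the inequality, fix $t_1>t$. Let $u=-\lambda^{*\prime}e(X,\theta^*)/\sigma_*$, and let $\tilde u$ be $u1\{|u|\le n^{1/4}\}$ minus its mean. Then $E(\tilde u-u)^2\to0$. Define $Q$ by

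$$dQ/dP=1+t_1\tilde u/\sqrt n.$$

For large $n$ this density lies in $[1/2,2]$, so $Q\in\mathcal P(32B)$.

The Lagrangian under $Q$ is $L_Q=L+f$, where $f(\theta,\lambda)=-t_1E_P[\tilde u\,\lambda'e(X,\theta)]/\sqrt n$. By Assumption 3.2, $f$ is Lipschitz with constant $\sqrt2t_1/\sqrt n$. Moreover, $f(x^*)=\{t_1\sigma_*+o(1)\}/\sqrt n$.

Let $x_Q$ be a saddle point of $L_Q$. Lemma B.2 with $s=c_0\epsilon_1$ gives

$$\|x_Q-x^*\|/\sqrt{2\pi}\le\omega_P(s)+Ct_1/\sqrt G\to0.$$

With known slopes, the argument of (A.7) instead gives $\|\lambda_Q-\lambda^*\|\to0$. That suffices, because $f$ then does not depend on $\theta$.

Eventually $\|\lambda_Q\|<1$, so $\theta_Q\in\Theta_I(Q)$. In addition,

$$p'\theta_Q\ge L_Q(x_Q)\ge L_Q(\theta^*,\lambda_Q)\ge V+\{t_1\sigma_*-o(1)\}/\sqrt n.$$

By honesty, the event $U_n'\le V+t\sigma_*/\sqrt n$ has $Q$-probability at most $\alpha+o(1)$. Under $P$, the log likelihood ratio of $Q^n$ to $P^n$ converges to $N(-t_1^2/2,t_1^2)$. The Neyman–Pearson lemma bounds the event's $P$-probability by $\Phi(t_1-z)+o(1)$. Let $t_1\downarrow t$.

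**Part (II).** We build a model whose bound is unusually high along a finite set of rays. A typical mean lies away from all of them, yet the data cannot rule them out.

*Step 1: The model.* Put

$$\gamma=n\tau^2,\qquad c=\{1-0.9/(1+\gamma)\}^{1/2},\qquad\mathcal M=\lceil(1+\gamma)^{J/2}e^{0.03J}\rceil.$$

For unit vectors $u_1,\dots,u_{\mathcal M}\in\mathbb R^J$, let $H$ be the gauge of the convex hull of the unit ball and the points $u_i/c$. Then $H$ is convex, $c\|\cdot\|\le H\le\|\cdot\|$ and $H(u_i)=c$. A unit vector $u$ with $\max_iu'u_i\le c$ has $H(u)=1$.

Let $A=nJ$, $p=(A/2,0,\dots,0)'$ and

$$\Theta=\{(\theta_0,\vartheta):-1/2\le\theta_0\le-H(\vartheta)\}.$$

This set lies in the unit ball because $c^2\ge0.55$. Take the $J$ equalities $m(X,\theta)=A\vartheta-X$, with $X\sim N(\mu,I)$ and $\mu=-b$.

Write $\mu=ru$ with $r=\|\mu\|$. With probability tending to one, $0.9\tau\sqrt J\le r\le2\sqrt J$ and $\|a\|\le2\sqrt J$. On this event the sharp bound is

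$$\phi(\mu)=-(1/2+a_0/A)H(\mu)+a_\vartheta'\mu/A=-H(\mu)/2+O(1/n).$$

The cap $\{u:u'u_i>c\}$ has uniform measure at most $(1-c^2)^{(J-1)/2}$. Since $\gamma=O(J)$, the union of the caps has measure at most

$$2(1+\gamma)^{1/2}e^{0.03J}\,0.9^{(J-1)/2}\to0.$$

Outside the caps, the convex function $H$ touches $\|\cdot\|$ from below at $\mu$, so it has gradient $u$ there. The multiplier is then unique, with norm $\|\nabla\phi(\mu)\|=1/2+o(1)$. Hence $\sigma_*=\|\lambda^*\|$ and $V=\phi(\mu)=-r/2+O(1/n)$.

*Step 2: The rays cannot be detected.* Let $f_r(\cdot|u)$ be the density of the sample mean $\bar X$, and let $f_r$ be its average over uniform $u$. Draw the $u_i$ independently and uniformly, and put $\hat f_r=\mathcal M^{-1}\sum_if_r(\cdot|u_i)$.

Split $f_r(\cdot|u)$ according to whether it exceeds $\mathcal Me^{-J/100}f_r$. Bound the large part by its mean, and the fluctuation of the small part by its standard deviation. This gives

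$$E\int|\hat f_r-f_r|\le2\Pr\big\{f_r(\bar X|u)>\mathcal Me^{-J/100}f_r(\bar X)\big\}+e^{-J/200}.\tag{A.9}$$

Let $f_0$ be the $N(0,(\tau^2+1/n)I)$ density. Markov's inequality gives $\Pr\{f_0(\bar X)>e^{J/100}f_r(\bar X)\}\le e^{-J/100}$. Moreover,

$$\log\{f_r(\bar X|u)/f_0(\bar X)\}-\tfrac J2\log(1+\gamma)$$

is half the difference of two $\chi^2_J$ variables, and hence is $o_p(J)$. So (A.9) tends to zero. Fix vectors $u_i$ for which the integral, averaged over $r$, does too.

*Step 3: Conclusion.* Consider the alternative prior that keeps the law of $r$ but draws $u$ uniformly from the $u_i$. Under it, $\phi(\mu)=-cr/2+O(1/n)$. Honesty implies

$$U_n'\ge-cr/2-O(1/n)$$

with probability at least $1-\alpha-o(1)$.

By Step 2 and sufficiency, the laws of $(a,r,X_1,\dots,X_n)$ under the two priors have vanishing total variation distance. The same inequality therefore holds under the Gaussian prior. Since $1-c\ge0.225/\gamma$, it implies, outside an event of vanishing probability,

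$$U_n'-V\ge\frac{(1-c)r}2-O(1/n)\ge0.2025\sqrt{\frac J\gamma}\,\frac1{2\sqrt n}-O(1/n).$$

This proves the claim. ∎

### A.5 Proof of Theorem 3.5

Let $L^c=L-\rho\|\theta-c\|^2$, which is $\rho$-strongly concave in $\theta$, and let $V^c$ be its saddle value. The growth condition implies

$$V^{\theta^*}=V,\qquad\rho\|c-\theta^*\|^2\le(1+\rho\chi)(V-V^c).$$

The supremum defining $T$ is universally measurable. Choose a measurable $\hat c$ attaining it up to an arbitrarily small error, which we suppress. Put $\Gamma=V-V^{\hat c}$ and $x_k=x_k(\hat c)$, and let $x^\circ$ be a saddle point of $L^{\hat c}$.

Up to a constant, $L^{\hat c}-L^{\theta^*}=2\rho(\hat c-\theta^*)'\theta$. By the second part of Lemma B.2, the right side of (A.3) gains only

$$2\rho(\hat c-\theta^*)'(\theta_k-\theta_h)-\tfrac\rho2\|\theta_k-\theta_h\|^2\le2\rho\|\hat c-\theta^*\|^2\le2(1+\rho\chi)\Gamma.$$

Repeat Step 2 of A.2 with $s=c_1(1+\rho\chi)\epsilon_k$ and $c_1\ge c_0$. Both $\Omega_k$ and $\omega(x^\circ-x^*)$ are then at most

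$$\max_{j\le k}A_j+4E\Gamma/(c_1\epsilon_1).$$

Inequality (A.5) holds with $L^{\hat c}$ in place of $L$, because the added quadratic vanishes at $\hat c$. Inequality (A.6) becomes

$$L^{\hat c}(x_k)\le V-\Gamma+(\lambda_k-\lambda^\circ)'\tilde e(\theta_k).$$

The term $\lambda_k'\hat e_k(\theta_k)$ is no longer centered, but Lemma B.4 bounds the absolute value of its mean by $C(\epsilon_k\Omega_k+\nu D\epsilon_k^2)$. Since $\sum_kw_k\epsilon_k\le C\epsilon_1$,

$$ET-V\le-E\Gamma+C\Delta/\sqrt N+(C/c_1)E\Gamma.$$

For $c_1$ large, this gives the bound on $ER^+$ in (A.2). The remainder $R$ involves only $\lambda_k(\theta^*)$, and it is bounded by the same argument with $\hat c=\theta^*$ and $\Gamma=0$. Step 4 is unchanged. The proof of Theorem 3.4(I) applies with $L^{\theta^*}$ in place of $L$. ∎

## Appendix B: Auxiliary Lemmas

**Lemma B.1.** *The width is symmetric and subadditive. It satisfies*

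$$\omega(\zeta_1)\le\omega((\zeta_1,\zeta_2))\le\omega(\zeta_1)+\omega(\zeta_2),$$

*and, for $\zeta\in\mathbb R^k$, $\ E\|\zeta\|/\sqrt{2\pi}\le\omega(\zeta)\le\sqrt k\,\sup\|\zeta\|$.*

*Proof.* Symmetry follows from that of $h$. A coupling with a sum extends to a coupling with its summands, so subadditivity follows from that of the positive part. The upper bound for pairs follows likewise. For the lower bound, append an independent normal vector to $h$ and use Jensen's inequality. The last two bounds follow from the independent coupling and the Cauchy–Schwarz inequality. ∎

**Lemma B.2.** *If $\hat x$ is a saddle point of $L+f$ and $x_y=S(y)$, then*

$$y'(\hat x-x_y)\le f(\hat\theta,\lambda_y)-f(\theta_y,\hat\lambda).$$

*In particular, $(y-\tilde y)'(S(y)-S(\tilde y))\ge0$. If $L$ is $\rho$-strongly concave in $\theta$, one may subtract $\rho\|\hat\theta-\theta_y\|^2/2$ from the right side.*

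*Proof.* Let $L_y=L+a'\theta-b'\lambda$. Add the saddle point inequalities

$$(L+f)(\theta_y,\hat\lambda)\le(L+f)(\hat\theta,\lambda_y),\qquad L_y(\hat\theta,\lambda_y)\le L_y(\theta_y,\hat\lambda).$$

Strong concavity improves the second by the stated amount. Monotonicity is the case of linear $f$. ∎

The next lemma uses the comparison theorem for Fernique's functional (Liu, 2025, Corollary 2; van Handel, 2025, Section 4), in the following form. Let $\mathcal T\subset\mathbb R^k$ be finite, and let $(Z_t)$ be a centered process with

$$P(|Z_t-Z_s|>u\|t-s\|)\le2e^{-u^2/2}\qquad\text{for all }u>0.$$

Then every random index $\hat t$ satisfies $EZ_{\hat t}\le C\sup E[h'\hat t]$, where the supremum is over couplings with a standard normal $h$.

**Lemma B.3.** *Let $\mathcal T\subset\mathbb R^k$ be compact with diameter at most 6. Let $Z$ be a continuous process such that, for some $\beta\ge0$ and all $u>0$,*

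$$P(|Z_t-Z_s|>u\|t-s\|)\le2\exp(-\tfrac12\min\{u^2,u/\beta\}).$$

*For any fixed $t^*\in\mathcal T$ and any random $\hat t\in\mathcal T$, however dependent on $Z$,*

$$E|Z_{\hat t}-Z_{t^*}|\le C\{\omega(\hat t-t^*)+\beta k\}.$$

*Proof.* First let $\mathcal T$ be finite and $\beta=0$. Multiply $Z-Z_{t^*}$ by an independent random sign, which centers it. Apply the comparison theorem to the index that equals $\hat t$ when the signed process is positive at $\hat t$, and equals $t^*$ otherwise. This gives $\frac12E|Z_{\hat t}-Z_{t^*}|\le C\omega(\hat t-t^*)$.

For general $\mathcal T$ it suffices to treat $\beta>0$, since one can then let $\beta\downarrow0$. For $\varepsilon\le6$, put $\ell_\varepsilon=k\log(18/\varepsilon)$. The set $\mathcal T$ has an $\varepsilon$-net containing $t^*$ with at most $e^{\ell_\varepsilon}$ points. Dudley's chaining bound for these tails gives

$$\Big\|\sup_{\|t-s\|\le\varepsilon}|Z_t-Z_s|\Big\|_{L^2}\le C\varepsilon(\sqrt{\ell_\varepsilon}+\beta\ell_\varepsilon).\tag{B.1}$$

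If $\beta^2k\ge1/9$, the choice $\varepsilon=6$ proves the lemma.

Otherwise take $\varepsilon=18e^{-1/(8\beta^2k)}$, so that $\ell_\varepsilon=1/(8\beta^2)$. Let $\mathcal E$ be the event that $|Z_t-Z_s|\le\|t-s\|/\beta$ for all pairs in the net. A union bound gives $P(\mathcal E^c)\le2e^{-1/(4\beta^2)}$. On the net, the process $Z1_{\mathcal E}$ satisfies the hypothesis with $\beta=0$.

Round $\hat t$ to the net and apply the finite case. Three errors arise:

- By (B.1), rounding costs at most $C\varepsilon/\beta$.
- Rounding raises the width by at most $\varepsilon\sqrt k\le\varepsilon/\beta$.
- By (B.1) and Cauchy–Schwarz, $\mathcal E^c$ contributes at most $C\sqrt k\,e^{-1/(8\beta^2)}\le C\varepsilon/\beta$.

Finally, $\varepsilon/\beta\le C\beta k$ because $xe^{-x/8}$ is bounded on $x\ge0$. ∎

**Lemma B.4.** *Let Assumption 3.2 hold, and let $\bar e$ average $e(X_i,\cdot)$ over $\ell$ observations. For arbitrary random $\theta\in\Theta$, $\lambda\in\Lambda$ and $v\in\mathbb R^d$ with $\|v\|\le2$, put $W=\omega(\theta-\theta^*)+\omega(\lambda-\lambda^*)$. Then*

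$$E|\lambda'\bar e(\theta)-\lambda^{*\prime}\bar e(\theta^*)|\le C\Big(\frac W{\sqrt\ell}+\frac{\nu D}\ell\Big),\qquad E|\lambda'\nabla\bar e(\theta)v|\le C\Big(\frac{W+\omega(v)}{\sqrt\ell}+\frac{\nu D}\ell\Big).$$

*Proof.* The class $\mathcal S_\nu$ is symmetric and, by Jensen's inequality, closed under averages. Change one argument at a time, integrating $\nabla e$ along segments for the first process. This shows that the increments of $\lambda'e(X,\theta)$ and $\lambda'\nabla e(X,\theta)v$, divided by three times the distance between indices, lie in $\mathcal S_\nu$.

By Chernoff's bound, $\sqrt\ell/3$ times either averaged process satisfies the hypothesis of Lemma B.3 with $\beta=\nu/\sqrt\ell$ and $k\le2D$. Apply that lemma at the base points $(\theta^*,\lambda^*)$ and $(\theta^*,\lambda^*,0)$, and then use Lemma B.1. ∎
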